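\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hd}{\mathsf d}

\begin{document}

\title{$L^p-L^{p'}$ estimates for Schr\"odinger equations with non-decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove dispersive estimates for Schr\"odinger equations on star graphs with general vertex condition, and on the line, without assuming that the potential is decaying, smooth or periodic. If the potential is uniformly locally integrable, and the spectral density of each edge is positive and H\"older continuous of order $\alpha$ on an interval, then the evolution localized to that interval decays from $L^1$ to $L^\infty$ like $|t|^{-\min\{\alpha,1/3\}}$. Both exponents are optimal. A scale invariant form of the hypothesis gives the free rate $|t|^{-1/2}$ and includes the Faddeev class. We deduce Strichartz estimates, and we apply the results to long-range perturbations of periodic potentials and to slowly oscillating potentials. We also show that the main theorem fails for non-diagonal matrix potentials.
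\end{abstract}

\section{Introduction.}

We study the Schr\"odinger equation on a star graph with $n$ infinite edges, written as a system on $\R^+=(0,\infty)$,
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu(t,x)=(-\partial_x^2+V(x))\,u(t,x),& t\in\R,\ x\in\R^+,\\
-B^\dagger u(t,0)+A^\dagger\partial_xu(t,0)=0.
\end{cases}
\end{equation}
Here $u$ takes values in $\C^n$, and the constant matrices $A,B$ satisfy $A^\dagger B=B^\dagger A$ and $A^\dagger A+B^\dagger B>0$. Every selfadjoint vertex condition has this form \cite{AW}. The potential $V=\operatorname{diag}(V_1,\dots,V_n)$ is real, and our only standing assumption is
\begin{equation}\label{uli}
\sup_{x\ge0}\int_x^{x+1}|V(s)|\,ds<\infty .
\end{equation}
In particular, any bounded potential is allowed. We write $H$ for the selfadjoint operator in $L^2(\R^+;\C^n)$ defined by \eqref{eq}.

Naumkin and Weder \cite{NW} proved the $L^p-L^{p'}$ estimates for \eqref{eq} when $V$ is a Hermitian matrix in the Faddeev class $L^1_1$, that is, when $\int(1+x)|V|\,dx<\infty$. Their proof has two parts. They establish a regularity property of the scattering matrix, and they carry it from the vertex to every other point by means of the Jost solutions. The second part depends on the decay of $V$. The known results for periodic and long-range potentials likewise depend on a description of the eigenfunctions that is special to the class considered.

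This leaves open which property of $H$ is responsible for dispersion. Our aim is to show that spectral information at a single point is enough. The second part of the argument can be done for every potential that satisfies \eqref{uli}, with nothing known about its behavior at infinity.

\subsection*{Notation.}

We write $\|\cdot\|_{p\to p'}$ for the operator norm from $L^p$ to $L^{p'}$, where $1/p+1/p'=1$, and $P_{\rm c}$ for the projector onto the continuous subspace of $H$. A Herglotz function is an analytic map of the open upper half-plane $\C^+$ into itself. The hyperbolic distance on $\C^+$, with line element $|dw|/\im w$, is denoted by $\hd$. We set
\[
\rho(w,w')=\frac{|w-w'|}{|w-\overline{w'}|}=\tanh\frac{\hd(w,w')}2 ,
\]
and $\rho(w,w')=1$ if $w$ is real. Recall that $|\log(\im w/\im w')|\le\hd(w,w')$, and that Herglotz functions do not increase $\hd$ (the Schwarz--Pick lemma). A prime on a solution denotes the $x$-derivative. The letters $c,C$ stand for positive constants that may change from line to line.

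\subsection{Main results.}

Let $h_j$ be the operator $-\partial_x^2+V_j$ in $L^2(\R^+)$ with the Dirichlet condition. For $z$ outside its spectrum, let $\psi_j(z,\cdot)$ be the square integrable solution of $-\psi''+V_j\psi=z\psi$ with $\psi_j(z,0)=1$. The Weyl function $m_j(z)=\psi_j'(z,0)$ is a Herglotz function, and its representing measure $\mu_j$ is the spectral measure of $h_j$.

Let $0<\alpha<1$. We say that $V$ is \emph{$\alpha$-regular} on an open interval $I$ if each $\mu_j$ is absolutely continuous on $I$, with a strictly positive density that is locally of class $C^\alpha$. By Privalov's theorem, it is equivalent to ask that each $m_j$ extend continuously to $I$ as a locally $C^\alpha$ function with values in $\C^+$. This is a limiting absorption principle at the single point $x=0$. It imposes nothing on $\mu_j$ outside $I$.

\begin{theorem}[The $L^p-L^{p'}$ estimate]\label{T1}
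Suppose that $V$ satisfies \eqref{uli} and is $\alpha$-regular on $I$. Then, for $\chi\in C_0^\infty(I)$, $1\le p\le2$ and $t\in\R$,
\begin{equation}\label{main}
\big\|e^{-itH}\chi(H)\big\|_{p\to p'}\le C(1+|t|)^{-\sigma(2/p-1)},\qquad \sigma=\min\{\alpha,1/3\},
\end{equation}
where $C$ does not depend on $A,B$. If, in addition, $\int_x^{x+1}|V_j-v_j|\,ds\to0$ as $x\to\infty$ for some constants $v_j$, then \eqref{main} holds with $\sigma=\min\{\alpha,1/2\}$.
\end{theorem}

The next theorem covers unbounded energy ranges and the threshold. Its hypothesis holds, for example, under the Mikhlin type condition $|m_j'(E)|\le K\im m_j(E)/E$.

\begin{theorem}[The free rate]\label{T2}
Suppose that $V$ satisfies \eqref{uli}. Assume that for some $E_0\ge0$ and $1/2<\alpha<1$ each $m_j$ extends continuously to $(E_0,\infty)$ with values in $\C^+$, and that
\begin{equation}\label{mikhlin}
\hd\big(m_j(E),m_j(E')\big)\le K|\log(E'/E)|^\alpha,\qquad E_0<E\le E'\le2E .
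\end{equation}

{\rm(a)} If $\chi\in C^\infty(\R)$ is supported in $(E_0,\infty)$ and constant near $+\infty$, then
\begin{equation}\label{free}
\big\|e^{-itH}\chi(H)\big\|_{p\to p'}\le C|t|^{-(1/p-1/2)},\qquad 1\le p\le2,\ t\ne0 .
\end{equation}

{\rm(b)} Suppose also that $E_0=0$, that each $h_j$ has finite negative spectrum, and that the normalized Weyl solutions are bounded,
\begin{equation}\label{jostbound}
\sqrt E\,|\psi_j(E,x)|^2\le C\im m_j(E),\qquad E>0,\ x\ge0 .
\end{equation}
Then \eqref{free} holds with $P_{\rm c}$ in place of $\chi(H)$.
\end{theorem}

Every $V\in L^1_1$ satisfies the hypotheses of (b), whether or not there is a resonance at zero energy (Proposition \ref{faddeev}).

\begin{theorem}[Strichartz estimates]\label{T3}
Let $\Pi=\chi(H)$ and $\sigma$ be as in Theorem \ref{T1}. Alternatively, let $\Pi$ be $\chi(H)$ or $P_{\rm c}$ as in Theorem \ref{T2}, and let $\sigma=1/2$. If $2\le r,\tilde r\le\infty$, $1/q=\sigma(1/2-1/r)$ and $1/\tilde q=\sigma(1/2-1/\tilde r)$, then
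\[
\|e^{-itH}\Pi u_0\|_{L^q_tL^r_x}\le C\|u_0\|_{L^2},\qquad
\Big\|\int_0^te^{-i(t-s)H}\Pi f(s)\,ds\Big\|_{L^q_tL^r_x}\le C\|f\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{T4}
{\rm(a)} There are a bounded $V$ with analytic positive spectral densities on an interval $I$, a vertex condition, and $\chi\in C_0^\infty(I)$, such that \eqref{main} with $p=1$ fails for every $\sigma>1/3$.

{\rm(b)} For each $0<\alpha<1$ there are a scalar $V\in L^2$ that is $\alpha$-regular on $\R^+$, and $\chi\in C_0^\infty(\R^+)$, such that \eqref{main} with $p=1$ and the Dirichlet condition fails for every $\sigma>\alpha$.

{\rm(c)} Theorem \ref{T1} is false for non-diagonal potentials. There is a bounded Hermitian $2\times2$ potential whose Dirichlet spectral measure has a smooth, positive definite density on $\R^+$, and for which
\[
\limsup_{t\to\infty}\,(\log t)^3\,\|e^{-itH}\chi(H)\|_{1\to\infty}>0
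\]
for every $\chi\in C_0^\infty(\R^+)$ that equals $1$ near $E=1$.
\end{theorem}

\subsubsection{The Schr\"odinger equation on the full-line.}

The operator $H_\R=-\partial_x^2+Q$ in $L^2(\R)$ is the case $n=2$, $V_1(x)=Q(x)$, $V_2(x)=Q(-x)$, with the Kirchhoff condition. The other vertex conditions add a point interaction at $x=0$. Thus the preceding theorems apply on the line. We give some explicit classes. Put $\langle x\rangle=(1+x^2)^{1/2}$, and call a real smooth function $W$ \emph{slowly varying} if, for some $0<\delta\le1$,
\[
|W^{(k)}(x)|\le C_k\langle x\rangle^{-k\delta},\qquad k=0,1,2,\dots
\]

\begin{corollary}[The full-line case]\label{C1}
{\rm(a)} Let $Q=Q_0+W+Q_1$ be real, where $Q_0$ is periodic and locally integrable, $W$ is slowly varying and tends to zero at infinity, and $Q_1\in L^1_1(\R)$. Then $H_\R$ satisfies \eqref{main} with $\sigma=1/3$ on every open interval $I$ on which the discriminant of $Q_0$ takes values in $(-2,2)$. The same is true for $Q=\cos(x+\langle x\rangle^\beta)$, $0<\beta<1$, with $Q_0=\cos x$.

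{\rm(b)} Let $Q$ be slowly varying, for example $Q=\cos\langle x\rangle^\beta$, $0<\beta<1$. Then $H_\R$ satisfies \eqref{free} for every smooth $\chi$ that is supported in $(\limsup_{|x|\to\infty}Q(x),\infty)$ and constant near $+\infty$.

In both cases the Strichartz estimates of Theorem \ref{T3} hold.
\end{corollary}

\subsection*{Comments on the results and on the literature.}

For decaying potentials on the line, the $L^p-L^{p'}$ estimates are due to Weder \cite{W1}. They were extended by Goldberg and Schlag \cite{GS}, and by Egorova, Kopylova, Marchenko and Teschl \cite{EKMT}, who reached the whole Faddeev class. For the half-line see \cite{W2}, and for star graphs and matrix potentials see \cite{GI,NW}. Hoshiya and Taira \cite{HT} treat negative Coulomb-like potentials by the WKB method.

Without decay, estimates are known for periodic potentials \cite{Fi,Cai,Cu,DFY} and, on the lattice, for certain quasi-periodic \cite{BZ} and limit-periodic \cite{BDFY} potentials. We know of no earlier $L^1-L^\infty$ estimate that holds for arbitrary bounded potentials under a purely spectral hypothesis. The estimates of Corollary \ref{C1} for the non-decaying, non-periodic potentials also appear to be new.

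Theorem \ref{T1} converts local decay into global decay. Suppose that $\phi\in L^2$ has compact support and that $\langle\phi,e^{-ith_j}\phi\rangle=O(|t|^{-1-\alpha})$. Then $\mu_j$ has a locally $C^\alpha$ density away from the zeros of the eigenfunction transform of $\phi$, which is entire. Wherever these densities are positive, \eqref{main} follows.

Our results have limits. Theorem \ref{T1} concerns the interior of an interval of absolutely continuous spectrum, so it does not cover band edges or the Cantor spectra of \cite{BZ,BDFY}. Theorem \ref{T2} contains the $L^p-L^{p'}$ estimate of \cite{NW} for diagonal potentials only. Theorem \ref{T4}(c) shows that non-diagonal potentials obey no spectral criterion of the kind in Theorem \ref{T1}.

The proof rests on two facts. First, the Weyl functions of all the half-lines $[x,\infty)$ inherit the regularity of the one at $x=0$, uniformly in $x$ (Proposition \ref{reflect}). Here we compare the Weyl functions to the left and to the right of $x$, an idea that underlies the work of Breimesser and Pearson \cite{BP} and Remling \cite{Re} on absolutely continuous spectrum. For a related monotonicity principle under a global Szeg\H o condition, see \cite{BD}.

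Second, the phase gained by the Weyl solution between any two points is, up to a bounded error, a Herglotz function whose measure lies outside the energies considered. A fixed fraction of this measure lies below the spectrum, which forces the third derivative of the phase to be large (Proposition \ref{phase}). For periodic operators the phase is given by the quasimomentum, and the positivity of its third derivative is known; see Korotyaev \cite{Ko} and Damanik, Fillman and Young \cite{DFY}. We show that this mechanism needs no periodicity.

In Section \ref{S2} we prove these two facts and derive the spectral representation. Section \ref{S3} contains the proofs of Theorems \ref{T1}--\ref{T3}. The examples and counterexamples are in Section \ref{S4}.

\section{Spectral theory for non-decaying potentials.}\label{S2}

\subsection{The Schr\"odinger equation on the half-line.}

Until Subsection \ref{S24} the potential is scalar and satisfies \eqref{uli}, and we omit the index $j$. The operator $h$ is bounded below and in the limit point case at infinity. We use standard Weyl theory \cite{Te} and standard facts on harmonic functions \cite{Ga}. Every solution of $-u''+Vu=zu$ satisfies
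\begin{equation}\label{flux}
\big(\im(\bar uu')\big)'=-\im z\,|u|^2 .
\end{equation}
Transfer matrices act on $u'/u$ by M\"obius transformations. For real $z$ these are isometries of $(\C^+,\hd)$. For $\im z\ge0$, \eqref{flux} shows that transport from right to left maps $\C^+$ into itself. We set
\[
m_x(z)=\frac{\psi'(z,x)}{\psi(z,x)},\qquad b_x=\im m_x(i),\qquad \tilde m_x(z)=\frac{m_x(z)-\re m_x(i)}{b_x}.
\]
Both $m_x$ and $\tilde m_x$ are Herglotz functions, $m_0=m$, and $\tilde m_x(i)=i$.

By \eqref{flux}, $b_x=|\psi(i,x)|^{-2}\int_x^\infty|\psi(i,s)|^2ds$. On a short interval $[x,x+\varepsilon]$, with $\varepsilon$ depending only on the supremum in \eqref{uli}, the function $\psi(i,\cdot)$ is a small relative perturbation of its tangent line at $x$. Hence
\begin{equation}\label{compact}
b_x\ge c\,(1+|m_x(i)|^2),
\end{equation}
where $c$ depends only on that supremum. So $m_x(i)$ stays in a compact subset of $\C^+$.

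We also need solutions that start from the left. Given $0\le y\le x$ and $\zeta\in\C^+$, let $\varphi$ be the solution with $\varphi(z,y)=1$, $\varphi'(z,y)=\bar\zeta$. By \eqref{flux}, $\varphi(z,x)\neq0$ for $\im z\ge0$, and
\begin{equation}\label{left}
\ell(z):=-\frac{\varphi'(z,x)}{\varphi(z,x)}\quad\text{satisfies}\quad|\varphi(z,x)|^2\im\ell(z)\ge\im\zeta,\qquad\im z\ge0 .
\end{equation}
In particular, $\ell$ is a Herglotz function.

For $\lambda>0$ we define the dilated potential $V^\lambda$, and we mark the associated objects with the superscript $\lambda$:
\begin{equation}\label{dil}
V^\lambda(x)=\lambda^{-1}V(\lambda^{-1/2}x),\qquad m^\lambda_{\sqrt\lambda x}(z)=\lambda^{-1/2}m_x(\lambda z).
\end{equation}
The supremum in \eqref{uli} is bounded uniformly for $\lambda\ge1$.

Fix a bounded open interval $I$, a compact interval $J\subset I$, and $0<\alpha<1$. We use the following two hypotheses.
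\begin{itemize}
\item[(H1)] The function $m$ extends continuously to $I$ with values in $\C^+$, and $\hd(m(E),m(E'))\le K|E-E'|^\alpha$ for $E,E'\in I$.
\item[(H2)] For some $\Lambda\ge0$, the spectrum of $h$ in $(-\infty,-\Lambda)$ consists of at most $N$ eigenvalues.
\end{itemize}
Together they imply $I\subset(-\Lambda,\infty)$. \emph{Unless we say otherwise, the constants in the rest of this section depend only on $\alpha,K,\Lambda,N,I,J$ and $n$.}

\subsection{Propagation of the regularity of the Weyl function.}

\begin{proposition}\label{reflect}
For all $x\ge0$ and $z_0,\zeta\in\C^+$,
\begin{equation}\label{key}
\frac{|\partial_zm_x(z_0)|}{\im m_x(z_0)}\le\frac2\pi\int_\R\frac{\rho(m(E+i0),\zeta)}{|E-z_0|^2}\,dE .
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell$ be as in \eqref{left} with $y=0$. For almost every real $E$, the real M\"obius transformation given by the transfer matrix of $[0,x]$ sends $m(E+i0)$ to $m_x(E+i0)$. It sends $\bar\zeta$ to $-\ell(E)$, and therefore $\zeta$ to $-\overline{\ell(E)}$. Thus
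\begin{equation}\label{inv}
\rho\big(m_x(E+i0),-\overline{\ell(E)}\big)=\rho(m(E+i0),\zeta).
\end{equation}
Put $w_0=m_x(z_0)$ and
\[
s_+=\frac{m_x-w_0}{m_x-\bar w_0},\qquad s_-=\frac{\ell+\bar w_0}{\ell+w_0}.
\]
These functions are analytic in $\C^+$ and bounded by $1$. The values $s_+$ and $\overline{s_-}$ are the images of $m_x$ and $-\bar\ell$ under the same conformal map of $\C^+$ onto the unit disc. By \eqref{inv}, almost everywhere on $\R$,
\[
|s_+-\overline{s_-}|\le2\rho(m(E+i0),\zeta).
\]
Cauchy's theorem gives $\int s_-(E)(E-\bar z_0)^{-2}dE=0$. Hence
\[
\partial_zs_+(z_0)=\frac1{2\pi i}\int_\R\frac{s_+(E)-\overline{s_-(E)}}{(E-z_0)^2}\,dE .
\]
Since $|\partial_zs_+(z_0)|=|\partial_zm_x(z_0)|/(2\im w_0)$, we obtain \eqref{key}.
\end{proof}

\begin{proposition}\label{holder}
Assume {\rm(H1)}. Then $m_x$ extends continuously to $I$ with values in $\C^+$, and
\[
\sup_{E\in J}\hd(\tilde m_x(E),i)+\|\tilde m_x\|_{C^\alpha(J)}\le C,\qquad x\ge0 .
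\]
\end{proposition}

\begin{proof}
The extension is obtained by applying the transfer matrix to $m$. For $E\in J$ and $0<\eta\le1$, take $z_0=E+i\eta$ and $\zeta=m(E)$ in \eqref{key}. Using (H1) on $I$ and $\rho\le1$ outside $I$, we get
\[
\frac{|\partial_zm_x(E+i\eta)|}{\im m_x(E+i\eta)}\le C\eta^{\alpha-1}.
\]
Integration along vertical segments gives $\hd(m_x(E),m_x(E+i\eta))\le C\eta^\alpha$. Taking $\eta=|E-E'|\le1$ and adding a horizontal segment, we find $\hd(m_x(E),m_x(E'))\le C|E-E'|^\alpha$. Finally, $\hd(m_x(E+i),m_x(i))\le\hd(E+i,i)\le C$. The map that takes $m_x$ to $\tilde m_x$ is an isometry, and $\hd$ is comparable to the Euclidean distance on compact subsets of $\C^+$.
\end{proof}

Under (H1) the solution $\psi$ also extends continuously to $I$, and \eqref{flux} gives
\begin{equation}\label{conserv}
|\psi(E,x)|^2\im m_x(E)=\im m(E),\qquad E\in I .
\end{equation}

\subsection{The phase of the Weyl solution.}

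\begin{proposition}\label{phase}
Assume {\rm(H1)} and {\rm(H2)}. For $0\le y\le x$ there are a number $L=L_{y,x}\ge0$, a smooth real function $\Theta=\Theta_{y,x}$, and a function $a$ with $\|a\|_{C^\alpha(J)}\le C$, such that on $J$
\begin{equation}\label{wkb}
\frac{\psi(E,x)}{\psi(E,y)}=\Big(\frac{b_y}{b_x}\Big)^{1/2}a(E)\,e^{i\Theta(E)},
\end{equation}
\begin{equation}\label{third}
cL\le\Theta'\le CL,\qquad\Theta'''\ge\max\{0,\,cL-C\}.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
\Phi(z)=\int_y^xm_s(z)\,ds+\frac12\log\frac{b_x}{b_y},\qquad U=-\re\Phi .
\]
Then $e^\Phi=(b_x/b_y)^{1/2}\psi(z,x)/\psi(z,y)$. The function $U$ is harmonic in $\C^+$ and continuous up to $I$. By \eqref{conserv},
\begin{equation}\label{UonI}
U(E)=\frac12\log\frac{\im\tilde m_x(E)}{\im\tilde m_y(E)},\qquad E\in I .
\end{equation}

\emph{Step 1: $U$ is positive up to a bounded error.} Take $\varphi,\ell$ as in \eqref{left} with $\zeta=m_y(i)$. Evaluating the Wronskian $\varphi\psi'-\varphi'\psi$ at $y$ and at $x$, we obtain
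\[
b_y(\tilde m_y+i)\,\psi(z,y)=\varphi(z,x)\,(m_x+\ell)\,\psi(z,x).
\]
Let $g=-b_x/(m_x+\ell)$. This is a Herglotz function with $|g(i)|\le1$. By \eqref{left},
\[
e^{-2U}=\frac{b_xb_y|\tilde m_y+i|^2}{|\varphi(z,x)|^2|m_x+\ell|^2}
\le|\tilde m_y+i|^2\,\frac{b_x\im\ell}{|m_x+\ell|^2}\le|\tilde m_y+i|^2\,|g+i| .
\]
Hence
\begin{equation}\label{lower}
U\ge-U_0,\qquad U_0:=\log|\tilde m_y+i|+\tfrac12\log|g+i| .
\end{equation}
The function $U_0$ is positive and harmonic in $\C^+$, and $U_0(i)\le\frac32\log2<2$.

\emph{Step 2: construction of the phase.} We apply the Herglotz representation to $U+U_0$ and to $U_0$. It gives a real measure $\tau$ on $\overline\R=\R\cup\{\infty\}$, with Jordan decomposition $\tau=\tau_+-\tau_-$, and a real constant $c_0$, such that
\begin{equation}\label{rep}
\Phi(z)=ic_0+i\int_{\overline\R}\frac{1+sz}{s-z}\,d\tau(s),\qquad\tau(\overline\R)=U(i),\qquad\tau_-(\overline\R)\le2 .
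\end{equation}
The integrand equals $z$ at $s=\infty$. On any interval where $U(\cdot+i\eta)$ converges in $L^1$ as $\eta\downarrow0$, the measure $\tau$ has the density $U(s)/(\pi(1+s^2))$.

Choose a compact interval $J_1\subset I$ that contains $J$ in its interior. By \eqref{UonI} and Proposition \ref{holder}, applied to $J_1$, we have $\|U\|_{C^\alpha(J_1)}\le C$. Let $\nu$ be the restriction of $\tau_+$ to $\overline\R\setminus J_1$, and set
\[
L=\nu(\overline\R),\qquad\Theta(z)=\int\frac{1+sz}{s-z}\,d\nu(s).
\]
The measure $\tau-\nu$ has total variation at most $C$, and its density on $J_1$ is bounded in $C^\alpha$. In particular,
\begin{equation}\label{LU}
|L-U(i)|\le C .
\end{equation}
By Privalov's theorem, $\Phi-i\Theta-ic_0$ is bounded in $C^\alpha(J)$. This proves \eqref{wkb} with $a=e^{\Phi-i\Theta}$. Moreover,
\begin{equation}\label{ders}
\Theta^{(k)}(E)=k!\int\frac{1+s^2}{(s-E)^{k+1}}\,d\nu(s),\qquad k\ge1,\ E\in J .
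\end{equation}
Thus $cL\le\Theta'\le CL$, and $\Theta'''\ge c\,\nu(\Gamma)$ with $\Gamma=[-\Lambda-2,-\Lambda-1]$. It remains to show that
\begin{equation}\label{mass}
\nu(\Gamma)\ge cL-C .
\end{equation}

\emph{Step 3: proof of \eqref{mass}.} By the min-max principle, the Dirichlet operators on $[y,\infty)$ and on $[x,\infty)$ also satisfy (H2). Therefore $\psi(z,x)/\psi(z,y)$ is meromorphic in
\[
\Omega=\{\im z\neq0\}\cup(-\Lambda-3,-\Lambda).
\]
Its zeros and poles $e_k$ in $\Omega$ are simple, and they are eigenvalues of these two operators. So there are at most $2N$ of them. Thus $U(\bar z)=U(z)$ and
\[
U=\tilde U+\sum_k\pm\log|z-e_k|,
\]
where $\tilde U$ is harmonic in $\Omega$.

The Poisson representation shows that the area integral of $U_0$ over a fixed half-disc is at most $CU_0(i)$. By \eqref{lower}, the negative part of $\tilde U$ then has area integral at most $C$ over the corresponding disc. Fix a connected open set, relatively compact in $\Omega$, that contains $i$ and $\Gamma$. The mean value property gives $\tilde U\ge-C$ on this set. By Harnack's inequality, $\tilde U\ge c\,\tilde U(i)-C$ on $\Gamma$. The logarithms are bounded at $z=i$ and in $L^1(\Gamma)$. Hence
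\[
\nu(\Gamma)\ge\tau(\Gamma)=\int_\Gamma\frac{U(s)\,ds}{\pi(1+s^2)}\ge c\,U(i)-C,
\]
and \eqref{mass} follows from \eqref{LU}.
\end{proof}

To obtain the free rate we need the second derivative of the phase.

\begin{proposition}\label{curv}
Assume {\rm(H1)} and {\rm(H2)}, and one of the following conditions.
\begin{itemize}
\item[\rm(i)] $\int_x^{x+1}|V-v|\,ds\to0$ as $x\to\infty$, for a constant $v$.
\item[\rm(ii)] $I\subset\R^+$, and every $V^\lambda$ with $\lambda\ge1$ satisfies {\rm(H1)} with the same $K$.
\end{itemize}
Then
\begin{equation}\label{second}
\Theta''\le-cL+C\quad\text{on }J .
\end{equation}
In case {\rm(i)} the constants also depend on $V$. In case {\rm(ii)}, for fixed $y\le x$, the numbers $L(\lambda):=L^\lambda_{\sqrt\lambda y,\sqrt\lambda x}$ satisfy
\begin{equation}\label{double}
L(2\lambda)\le2(1-c)L(\lambda)+C,\qquad\lambda\ge1 .
\end{equation}
\end{proposition}

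\begin{proof}
(i) Here $J\subset(v,\infty)$. As $s\to\infty$, the transfer matrices of $V(s+\cdot)$ on bounded intervals converge to those of the constant $v$. Since the Weyl discs shrink to points, $m_s(z)\to i\sqrt{z-v}$ in $\C^+$. By \eqref{compact} the functions $m_s$ are locally uniformly bounded, and $L\le C(1+x-y)$ by \eqref{LU}. By \eqref{rep}, $\Phi'-i\Theta'$ is bounded on compact subsets of $\C^+$. Consequently,
\[
\frac{\Theta'(z)}{x-y}\to\frac1{2\sqrt{z-v}}\quad\text{as }x-y\to\infty,
\]
for $z\in\C^+$, uniformly in $y$. The function $\Theta'$ is analytic and $O(L)$ in a fixed complex neighborhood of $J$. By Vitali's theorem, $\Theta''/(x-y)\to-\frac14(E-v)^{-3/2}$ uniformly on $J$. This proves \eqref{second} for large $x-y$. For bounded $x-y$ both $L$ and $\Theta''$ are bounded.

(ii) Let $s\ge\max J_1$ and $\lambda=s/\max J\ge1$. Proposition \ref{holder} for $V^\lambda$ gives $\hd(m_x(s),m_x(i\lambda))\le C$, while $\hd(m_x(i\lambda),m_x(i))\le\log\lambda$. Formula \eqref{UonI} holds at $s$, so $|U(s)|\le C+\log\lambda$. Therefore $\nu([\max J_1,\infty))\le C$. The integrand of \eqref{ders} with $k=2$ is bounded and vanishes at $s=\infty$. It is negative to the left of $J_1$ and at most $-c$ on $\Gamma$. Now \eqref{second} follows from \eqref{mass}.

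All $V^\lambda$ with $\lambda\ge1$ satisfy (H2), so it suffices to prove \eqref{double} for $\lambda=1$. By \eqref{rep} and \eqref{mass},
\[
U(2i)=2\int\frac{1+s^2}{4+s^2}\,d\tau(s)\le2\big(L-c\,\nu(\Gamma)\big)+C\le2(1-c)L+C .
\]
The value at $i$ of the function $U$ associated with $V^2$ and the points $\sqrt2y,\sqrt2x$ differs from $U(2i)$ by at most $\log2$. This follows from \eqref{dil} and $|\log\im\tilde m_s(2i)|\le\log2$, $s=x,y$. We conclude by \eqref{LU}.
\end{proof}

\subsection{The spectral representation.}\label{S24}

We return to the star graph, and we indicate the edge by a first subscript.

\begin{proposition}\label{kernel}
Suppose that each $V_j$ satisfies {\rm(H1)} and {\rm(H2)}, and let $\chi\in C_0^\infty$ be supported in $J$. Then $H$ has purely absolutely continuous spectrum in $I$. The $(j,l)$ entry of the kernel of $e^{-itH}\chi(H)$ at $(x,y)$ is a sum of at most four terms
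\begin{equation}\label{term}
(b_{j,x}b_{l,y})^{-1/2}\int_Je^{\pm i\Theta(E)-itE}a(E)\,dE,\qquad\|a\|_{C^\alpha(J)}\le C\|\chi\|_{C^1}.
\end{equation}
Here $\Theta$ is $\Theta_{j;0,x}+\Theta_{l;0,y}$ or, if $j=l$, possibly $\Theta_{j;x_<,x_>}$, where $x_<=\min\{x,y\}$ and $x_>=\max\{x,y\}$. The constant does not depend on $A,B$.
\end{proposition}

\begin{proof}
Put $\Psi=\operatorname{diag}(\psi_j)$, $M=\operatorname{diag}(m_j)$ and $Y=\im M$. The vertex condition says that $u(0)=A\xi$ and $u'(0)=B\xi$ for some $\xi\in\C^n$. If $g=(B-MA)\xi$, then $\im((A\xi)^\dagger g)=-|Y^{1/2}A\xi|^2$, because $A^\dagger B$ is Hermitian. Hence $|Y^{1/2}A\xi|\le|Y^{-1/2}g|$, and $g=0$ forces $A\xi=B\xi=0$, that is, $\xi=0$. Thus, on $\C^+\cup I$,
\begin{equation}\label{Xi}
\Xi:=A(B-MA)^{-1}\quad\text{exists, and}\quad\|Y^{1/2}\Xi Y^{1/2}\|\le1 .
\end{equation}
Let $\varphi_D$ be the diagonal solution with $\varphi_D(z,0)=0$ and $\varphi_D'(z,0)=I_n$. Adding a square integrable solution to the Dirichlet resolvent and imposing the vertex condition, we find that the kernel of $(H-z)^{-1}$ is
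\[
G(z;x,y)=\varphi_D(z,x_<)\Psi(z,x_>)+\Psi(z,x)\,\Xi(z)\,\Psi(z,y).
\]
It is continuous up to $I$. By Stone's formula, the spectrum in $I$ is absolutely continuous, and $e^{-itH}\chi(H)$ has the kernel
\begin{equation}\label{stone}
\frac1{2\pi i}\int e^{-itE}\chi(E)\big(G(E;x,y)-G(E;y,x)^\dagger\big)\,dE .
\end{equation}
On $I$ we have $\varphi_D=(2iY)^{-1}(\Psi-\bar\Psi)$. With $F=\Psi Y^{-1/2}=\operatorname{diag}(f_j)$, this gives
\[
G(E;x,y)=\frac i2\Big(F(E,x_>)\overline{F(E,x_<)}+F(E,x)S(E)F(E,y)\Big),\qquad S=-I_n-2iY^{1/2}\Xi Y^{1/2}.
\]
Let $Y_0=\operatorname{diag}(b_{j,0})$. By Proposition \ref{holder}, $Y_0^{-1}Y$ and its inverse are bounded in $C^\alpha(J)$. By \eqref{Xi}, $\tilde\Xi=Y_0^{1/2}\Xi Y_0^{1/2}$ is bounded on $J$, and
\[
\tilde\Xi(E)-\tilde\Xi(E')=\tilde\Xi(E)\operatorname{diag}\big(\tilde m_{j,0}(E)-\tilde m_{j,0}(E')\big)\,\tilde\Xi(E').
\]
So $\|S\|_{C^\alpha(J)}\le C$. Finally, by \eqref{conserv},
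\[
f_j(E,x)=\frac{\psi_j(E,x)}{(b_{j,0}\im\tilde m_{j,0}(E))^{1/2}},\qquad
f_j(E,x)\overline{f_j(E,y)}=\frac{\psi_j(E,x)}{\psi_j(E,y)}\,\frac1{b_{j,y}\im\tilde m_{j,y}(E)} .
\]
We insert \eqref{wkb} in these expressions, and the result in \eqref{stone}.
\end{proof}

To the phase $\Theta_{j;0,x}+\Theta_{l;0,y}$ we attach the number $L=L_{j;0,x}+L_{l;0,y}$. The inequalities \eqref{third}, \eqref{second} and \eqref{double} are preserved under such sums.

\section{The $L^p-L^{p'}$ estimate for the Schr\"odinger equation.}\label{S3}

We first extend van der Corput's lemma to H\"older amplitudes.

\begin{proposition}\label{vdc}
Let $J$ be a compact interval, $0<\alpha<1$ and $R\ge1$. Let $\phi\in C^3(J)$ be real, with $\phi'''\ge0$. If $|\phi^{(r)}|\ge R$ on $J$ for some $r\in\{1,2,3\}$, then
\[
\Big|\int_Je^{i\phi}a\,dE\Big|\le C(\alpha,J)\,R^{-\min\{\alpha,1/r\}}\|a\|_{C^\alpha(J)} .
\]
\end{proposition}

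\begin{proof}
Let $\|a\|_{C^\alpha(J)}=1$. Suppose that $\phi'$ is monotone and $|\phi'|\ge\kappa\ge1$ on an interval $J'\subset J$. Mollifying $a$ at the scale $1/\kappa$, we get $a_\kappa$ with $|a-a_\kappa|\le C\kappa^{-\alpha}$ and $|a_\kappa'|\le C\kappa^{1-\alpha}$. An integration by parts in the term with $a_\kappa$ yields
\begin{equation}\label{piece}
\Big|\int_{J'}e^{i\phi}a\,dE\Big|\le C\big(\kappa^{-1}+|J'|\kappa^{-\alpha}\big).
\end{equation}
Since $\phi'$ is convex, it has at most two intervals of monotonicity. This settles the case $r=1$.

For $r=2,3$ we may assume that $\alpha\le1/r$. The set $\{|\phi'|\le\kappa\}$ has measure at most $C\min\{1,(\kappa/R)^{1/(r-1)}\}$. Hence the set $\{|\phi'|\le R^{1/r}\}$ contributes at most $CR^{-1/r}$. For $\kappa=2^kR^{1/r}$, $k\ge0$, the set $\{\kappa<|\phi'|\le2\kappa\}$ is a union of at most four intervals to which \eqref{piece} applies. Since $\alpha<1/(r-1)$,
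\[
\sum_\kappa\Big(\kappa^{-1}+\min\{1,(\kappa/R)^{1/(r-1)}\}\,\kappa^{-\alpha}\Big)\le C\big(R^{-1/r}+R^{-\alpha}\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{osc}
Let $\mathcal I(t)$ be the integral in \eqref{term}, with $\chi$ fixed. Then $|\mathcal I(t)|\le C$. There are constants $c_1,C_1$ such that, for $|t|\ge1$,
\[
|\mathcal I(t)|\le C|t|^{-\alpha}\quad\text{unless}\quad c_1L\le|t|\le C_1L .
\]
In every case $|\mathcal I(t)|\le C|t|^{-\min\{\alpha,1/3\}}$. If \eqref{second} holds, then $|\mathcal I(t)|\le C|t|^{-\min\{\alpha,1/2\}}$.
\end{proposition}

\begin{proof}
The first bound is clear, and so we may take $|t|$ large. After a complex conjugation, if needed, the phase is $\phi=\Theta\mp tE$, and $\phi'''\ge0$. By \eqref{third}, $|\phi'|\ge|t|/2$ unless $c_1L\le|t|\le C_1L$. In the remaining case $\phi'''\ge c|t|$, and $|\phi''|\ge c|t|$ if \eqref{second} holds. We apply Proposition \ref{vdc}.
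\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
After shrinking $I$ around the support of $\chi$, each $V_j$ satisfies (H1). It satisfies (H2) with $N=0$ and a large $\Lambda$. By \eqref{compact}, $b_{j,x}\ge c$. Propositions \ref{kernel} and \ref{osc} then give \eqref{main} for $p=1$. For the last assertion we also use Proposition \ref{curv}(i). The case $p=2$ follows from the spectral theorem, and the other cases from the Riesz--Thorin theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Again it suffices to take $p=1$. Let $J=[1/2,2]$ and $I=(1/4,4)$. Choose $\chi_0\in C_0^\infty$ supported in $J$, with $\sum_{\lambda\in2^{\mathbb Z}}\chi_0(E/\lambda)=1$ for $E>0$.

In case (b), $H$ has finite negative spectrum, because its resolvent differs from the Dirichlet one by an operator of finite rank. Its positive spectrum is absolutely continuous by Proposition \ref{kernel}. So $P_{\rm c}=\sum_\lambda\chi_0(H/\lambda)$, with strong convergence.

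In case (a), fix a dyadic $\lambda_0>\max\{1,4E_0\}$. Then $\chi$ is a multiple of $\sum_{\lambda\ge\lambda_0}\chi_0(\cdot/\lambda)$ plus a function in $C_0^\infty(E_0,\infty)$. The latter is treated as in Theorem \ref{T1}. Indeed, by \eqref{mikhlin}, Proposition \ref{curv}(ii) applies on any open interval with compact closure in $(E_0,\infty)$.

It remains to sum over all dyadic $\lambda$ in case (b), and over $\lambda\ge\lambda_0$ in case (a). The kernel of $e^{-itH}\chi_0(H/\lambda)$ is
\[
\lambda^{1/2}\,\mathcal K^\lambda(\lambda t,\sqrt\lambda x,\sqrt\lambda y),
\]
where $\mathcal K^\lambda(t,\cdot,\cdot)$ is the kernel of $e^{-itH^\lambda}\chi_0(H^\lambda)$. The operator $H^\lambda$ has the potential $V^\lambda$ and the boundary matrices $\sqrt\lambda A$ and $B$.

By \eqref{mikhlin} and \eqref{dil}, each $V_j^\lambda$ satisfies the hypotheses of Proposition \ref{curv}(ii) with constants independent of $\lambda$. For (H2) we take $\Lambda=0$ in case (b), and $N=0$ with $\Lambda$ large in case (a). Furthermore, $b^\lambda_{j,\sqrt\lambda x}\ge c$. In case (a) this is \eqref{compact}. In case (b), Proposition \ref{holder}, \eqref{conserv} and \eqref{jostbound} give
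\[
b^\lambda_{j,\sqrt\lambda x}\ge c\lambda^{-1/2}\im m_{j,x}(\lambda)\ge c .
\]

Fix $t,x,y$ and one of the terms \eqref{term}, and let $L(\lambda)$ be the number attached to its phase at the scale $\lambda$. We use Proposition \ref{osc} with $\lambda t$ in place of $t$. The scales with $\lambda|t|\le1$ contribute at most $C\sum\lambda^{1/2}\le C|t|^{-1/2}$. Call a scale with $\lambda|t|>1$ stationary if $c_1L(\lambda)\le\lambda|t|\le C_1L(\lambda)$. Since $\alpha>1/2$, the non-stationary scales contribute at most
\[
C\sum_{\lambda|t|>1}\lambda^{1/2}(\lambda|t|)^{-\alpha}\le C|t|^{-1/2}.
\]
Each stationary scale contributes at most $C\lambda^{1/2}(\lambda|t|)^{-1/2}=C|t|^{-1/2}$.

Finally, \eqref{double} holds at every scale in the sum, and we may assume that $c<1/2$ there. For a large constant $C_2$, the quantity $(L(\lambda)+C_2)/\lambda$ therefore decreases at least by the factor $1-c$ when $\lambda$ is doubled. At a stationary scale it is comparable to $|t|$. So the number of stationary scales is bounded independently of $t,x,y$.
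\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The family $\mathcal U(t)=e^{-itH}\Pi$ is bounded in $L^2$. Theorem \ref{T1} or \ref{T2}, applied to $\Pi\Pi^\dagger$, gives $\|\mathcal U(t)\mathcal U(s)^\dagger\|_{1\to\infty}\le C|t-s|^{-\sigma}$, with $\sigma<1$. By the theorem of Keel and Tao \cite[Theorem 1.2]{KT}, these two bounds imply the homogeneous estimate, and the inhomogeneous one with $\Pi\Pi^\dagger$ in place of $\Pi$. This is enough if $\Pi=P_{\rm c}$. Otherwise we write $\chi=\frac14\sum_{k=0}^3i^k|\chi+i^k\tilde\chi|^2$, where $\tilde\chi$ is a cutoff of the same class that equals $1$ on the support of $\chi$.
\end{proof}

\section{Examples and counterexamples.}\label{S4}

\subsection{The Faddeev class.}

\begin{proposition}\label{faddeev}
If the diagonal potential $V$ is in $L^1_1$, then the hypotheses of Theorem \ref{T2}{\rm(b)} hold.
\end{proposition}

\begin{proof}
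We work on one edge. The negative spectrum is finite by Bargmann's bound. For $\im k\ge0$, the Jost solution is $e^{ikx}g(k,x)$, where
\[
g(k,x)=1+\int_x^\infty\frac{e^{2ik(s-x)}-1}{2ik}V(s)g(k,s)\,ds .
\]
Hence $|g|\le C$ and $|g'(k,x)|\le C\int_x^\infty|V|$, so that $\int_0^\infty|g'|\,dx\le C$. For $k>0$ we have $g(k,0)\neq0$ and $\im m(k^2)=k|g(k,0)|^{-2}$. This gives \eqref{jostbound}. For $z=k^2\in\C^+$, the identity $\partial_zm=\int_0^\infty\psi^2dx$ and an integration by parts yield
\[
|\partial_zm(k^2)|=|g(k,0)|^{-2}\Big|\int_0^\infty e^{2ikx}g(k,x)^2\,dx\Big|\le\frac C{|k|\,|g(k,0)|^2}.
\]
Thus $m$ is locally Lipschitz on $\R^+$, with $|m'(E)|\le C\im m(E)/E$. This implies \eqref{mikhlin}.
\end{proof}

\subsection{Slowly modulated periodic potentials.}

The next proof is a version of the repeated diagonalization used by Stolz \cite{St} to study the spectrum of such potentials. For $T>0$ put $\Delta_TW=W(\cdot+T)-W$.

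\begin{proposition}\label{slow}
Let $V=W+W_1$, with $W$ and $W_1$ real and scalar. Suppose that $W_1\in L^1_1$ and that, for some $T,\delta>0$,
\[
\int_x^{x+T}|\Delta_T^kW|\,ds\le C_k(1+x)^{-k\delta},\qquad k=0,1,2,\dots
\]
Let $\mathcal T_j(z)$ be the transfer matrix of $W$ on $[jT,(j+1)T]$, and let $J$ be a compact interval. Assume that $|\operatorname{tr}\mathcal T_j(E)|\le2-\varepsilon$ for $E\in J$ and $j\ge j_0$, with $\varepsilon>0$. Then $m$ extends continuously to $J$ with values in $\C^+$, and
\[
\hd(m(E),m(E'))\le K|E-E'|^\alpha,\qquad E,E'\in J,
\]
with $\alpha=1/2$. If $W_1=0$, this holds for every $\alpha<1$, with $K$ depending only on $\alpha,T,\delta,J,\varepsilon,j_0$ and the $C_k$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be a small complex neighborhood of $J$. Let $\mathcal S^{-r}$ be the class of sequences $(a_j)$ of analytic functions in $\mathcal D$, defined for large $j$, whose $k$-th differences in $j$ are $O(j^{-(r+k)\delta})$ for all $k\ge0$. Orders add under multiplication, and $\mathcal S^0$ is preserved by analytic maps. The transfer matrix on $[0,T]$ is an entire function of $z$ and of the potential in $L^1(0,T)$, and it is bounded on bounded sets. Hence $\mathcal T_j\in\mathcal S^0$.

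Regard $\mathcal T_j$ as a M\"obius transformation. By the trace condition, if $\mathcal D$ is small, $\mathcal T_j$ has a fixed point $w_j^0\in\mathcal S^0$ with values in a compact subset of $\C^+$. Its multiplier $\omega_j=\mathcal T_j'(w_j^0)$ satisfies $|1-\omega_j|\ge c$. Suppose that, for some $r\ge1$,
\[
w_j-w_j^0\in\mathcal S^{-1},\qquad e_j:=\mathcal T_j(w_j)-w_{j+1}\in\mathcal S^{-r}.
\]
This is true for $w_j=w_j^0$ and $r=1$. If we add $v_j=e_j/(1-\omega_j)$ to $w_j$, the new error is
\[
\big(\mathcal T_j(w_j+v_j)-\mathcal T_j(w_j)-\omega_jv_j\big)-(v_{j+1}-v_j)\in\mathcal S^{-r-1}.
\]
So $r$ can be made as large as we wish.

The transfer matrices $\tilde{\mathcal T}_j$ of $V$ differ from $\mathcal T_j$ by $O(\int_{jT}^{(j+1)T}|W_1|)$. Consequently, for large $l$,
\begin{equation}\label{tail}
\sum_{j\ge l}\sup_{\mathcal D}\hd\big(w_j,\tilde{\mathcal T}_j^{-1}(w_{j+1})\big)\le Cl^{-\gamma}.
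\end{equation}
Here $\gamma=1$, and $\gamma$ is arbitrarily large if $W_1=0$.

Put $\mathcal P_l=\tilde{\mathcal T}_{l-1}\cdots\tilde{\mathcal T}_0$ and $m^{(l)}=\mathcal P_l^{-1}(w_l)$. For $\im z\ge0$, the map $\mathcal P_l^{-1}$ sends $\C^+$ into itself, and so it does not increase $\hd$. By \eqref{tail}, $m^{(l)}$ converges in the metric $\hd$, uniformly in $\mathcal D\cap\{\im z\ge0\}$, with error $O(l^{-\gamma})$. For $\im z>0$ the limit is $m$, because $m^{(l)}$ lies in the Weyl disc of $[0,lT]$.

For $E\in J$, the matrix $\mathcal P_l\in SL(2,\R)$ maps $m^{(l)}$ to $w_l$, and both points stay in a compact subset of $\C^+$. Hence $\mathcal P_l$ is bounded uniformly in $l$. The product rule then gives $\partial_E\mathcal P_l=O(l)$, and so $\partial_Em^{(l)}=O(l)$. Thus
\[
|m(E)-m(E')|\le C\big(l^{-\gamma}+l\,|E-E'|\big).
\]
Optimizing in $l$, we obtain $\alpha=\gamma/(1+\gamma)$. All the constants have the stated dependence.
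\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(a) We apply Proposition \ref{slow} on both half-lines, with $T$ the period of $Q_0$. The traces converge locally uniformly to the discriminant of $Q_0$. For $\cos(x+\langle x\rangle^\beta)$ we take $\delta=1-\beta$, and we note that on distant periods the potential is uniformly close to a translate of $\cos x$. Theorem \ref{T1} applies with $\alpha=1/2$.

(b) Adding a constant, we may assume that $\limsup Q=0$. We choose $E_0>0$ below the support of $\chi$, and we fix $\alpha\in(1/2,1)$. Let $V$ be the potential of one of the two edges. On a compact interval $J\subset\R^+$,
\[
\operatorname{tr}\mathcal T_j(E)=2\cos\big(T\sqrt{E-V(jT)}\big)+o(1).
\]
So Proposition \ref{slow} applies if $T$ is small, and it gives \eqref{mikhlin} for bounded $E$. For $\lambda\ge1$,
\[
|\partial_x^kV^\lambda(x)|\le C_k\lambda^{-1}(1+x)^{-k\delta}.
\]
With $T=1$ and $J=[1,2]$, the traces for $V^\lambda$ are $2\cos\sqrt E+O(1/\lambda)$. Hence Proposition \ref{slow} applies to $V^\lambda$ uniformly for large $\lambda$. By \eqref{dil}, this gives \eqref{mikhlin} for large $E$. We conclude by Theorem \ref{T2}(a).
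\end{proof}

\subsection{Optimality of the hypotheses and of the exponents.}

\begin{proof}[Proof of Theorem \ref{T4}{\rm(a)} and {\rm(b)}]
(a) This is the known behavior of periodic operators \cite{Fi,Ko}, and we recall the argument. Take $Q=\cos x$ on the line, and let $I$ be the interior of its first band. The Weyl functions are analytic on $I$ with values in $\C^+$. The quasimomentum $k(E)$ has $k'>0$ and $k'''>0$ on $I$, and $k'\to\infty$ at both ends. So $k'$ has a unique minimum, at a point $E_*$. The kernel of $e^{-itH_\R}\chi(H_\R)$ at $(2\pi l,0)$ is
\[
\int e^{-itE}\chi(E)\,w(E)\cos(2\pi l\,k(E))\,dE,
\]
with $w$ analytic and positive. If $\chi(E_*)=1$ and $t=2\pi l\,k'(E_*)$, the stationary phase method shows that its modulus is asymptotic to $ct^{-1/3}$.

(b) We use a special case of the characterization of Killip and Simon \cite[Theorem 1.2]{KS}. Suppose that the free density $\sqrt E/\pi$ is multiplied, on a compact subset of $\R^+$, by a function bounded between two positive constants. Then the resulting measure is the Dirichlet spectral measure of some $V\in L^2$. Take $0\le\chi\in C_0^\infty(\R^+)$, $\chi\not\equiv0$, a small $\varepsilon>0$, and the density
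\[
\frac{\sqrt E}\pi\Big(1+\varepsilon\chi(E)\sum_{l\ge1}2^{-l\alpha}\cos(2^lE)\Big).
\]
It is positive and locally $C^\alpha$ on $\R^+$. The kernel of $e^{-itH}\chi(H)$ at $(x,x)$ is $\int e^{-itE}\chi(E)\varphi_D(E,x)^2d\mu(E)$, and $\varphi_D$ is entire in $E$. For a fixed $x>0$ and $t=2^l$, it equals $c\,t^{-\alpha}+O(t^{-1})$ with $c>0$.
\end{proof}

For part (c) we build a chain of reflectionless wells that undoes the dispersion in one channel. We use Potapov's factorization of unitary matrix polynomials, in the way it is used in quantum signal processing \cite{LC}.

\begin{proof}[Proof of Theorem \ref{T4}{\rm(c)}]
Write $E=k^2$, with $k$ in a compact subset of $\R^+$. We describe a solution $u$ by its amplitudes $a_\pm$, defined by
\[
u=e^{ikx}a_++e^{-ikx}a_-,\qquad u'=ik\big(e^{ikx}a_+-e^{-ikx}a_-\big).
\]
Put $\zeta=(k+i)/(k-i)=e^{i\theta(k)}$, and note that $\theta'(1)=-1$.

\emph{Step 1: the potential.} A cell is an interval of length $D$, with center $x_0$, on which $V=-2\operatorname{sech}^2(x-x_0)P$. Here $P$ is an orthogonal projection of rank one in $\C^2$. The scalar equation with the potential $-2\operatorname{sech}^2(x-x_0)$ has the solution $e^{ikx}(k+i\tanh(x-x_0))$. It follows that the cell multiplies $(a_+,a_-)$ by
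\[
\operatorname{diag}\big(I_2-P+\zeta P,\ I_2-P+\bar\zeta P\big)+O(e^{-D}).
\]
Choose even integers $N_j$, with $N_1$ large and $N_{j+1}\ge N_j^2$. Put
\[
D_j=\log^2N_j,\qquad X_j=N_jD_j,\qquad y_j=N_j^2,\qquad\varepsilon_j=N_je^{-D_j}.
\]
The $j$-th block consists of $N_j$ adjacent cells of length $D_j$ that fill $[y_j,y_j+X_j]$. Outside the blocks $V=0$. The projections will be chosen in Step 4. The block multiplies the amplitudes by
\[
\operatorname{diag}\big(W_j(\zeta),W_j(\bar\zeta)\big)+O(\varepsilon_j),
\]
where $W_j$ is the ordered product of the factors $I_2-P+\zeta P$. It is unitary for $|\zeta|=1$. Since $\sum\varepsilon_j<\infty$, all transfer matrices are uniformly bounded. By variation of constants, their $r$-th derivatives in $k$ on $[0,x]$ are $O((1+x)^r)$.

\emph{Step 2: the spectral density.} Let $\varphi_D$ be the matrix solution with $\varphi_D(0)=0$ and $\varphi_D'(0)=I_2$. Let $a_\pm^{(j)}$ be its amplitudes to the right of the $j$-th block. Conservation of the flux gives $a_+^{(j)\dagger}a_+^{(j)}=a_-^{(j)\dagger}a_-^{(j)}$, so these matrices and their inverses are bounded. By the eigenfunction expansion for compactly supported potentials \cite{AW,NW}, the potential made of the first $j$ blocks has on $\R^+$ the spectral density
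\[
w_j=(4\pi k)^{-1}\big(a_+^{(j)\dagger}a_+^{(j)}\big)^{-1}.
\]
We have $w_j-w_{j-1}=O(\varepsilon_j)$ and $\partial_k^rw_j=O(N_j^{2r})$, and $\varepsilon_j$ decays faster than any power of $N_j$. By interpolation, $w_j$ converges in $C^\infty$ to a positive definite $w$. The Weyl functions converge as well, so $w$ is the spectral density of $H$.

\emph{Step 3: the kernel.} Fix a large $j$, and omit it from the notation. Take $y=y_j$, $x=y+X$ and $t=X/2-N/4$. The kernel of $e^{-itH}\chi(H)$ at $(x,y)$ is $\int e^{-itE}\chi\,\varphi_D(E,x)w(E)\varphi_D(E,y)^\dagger dE$. Put $\Sigma=a_+^{(j-1)}(a_-^{(j-1)})^{-1}$. Up to $O(\varepsilon_j)$, the kernel equals
\[
\frac1{2\pi}\int e^{-itk^2}\chi(k^2)\Big(e^{ikX}W(\zeta)+e^{-ikX}W(\bar\zeta)+e^{ik(x+y)}W(\zeta)\Sigma+e^{-ik(x+y)}W(\bar\zeta)\Sigma^{-1}\Big)dk .
\]
Here $\partial_k^rW=O(N^r)$ and $\partial_k\Sigma=O(N_{j-1}^2)=O(N)$. In the last two terms the derivative of the phase has modulus at least $N^2$. One integration by parts shows that they are $O(1/N)$. In the second term that derivative has modulus at least $X=ND$. Two integrations by parts show that this term is $O(D^{-2})$.

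\emph{Step 4: the choice of the projections.} Let
\[
\phi(k)=kX-tk^2+N\theta(k)/2,\qquad\kappa=D^{-3/2}.
\]
Then $\phi'(1)=0$ and $\phi''=O(X)$. Fix a nonzero $\eta\in C_0^\infty(-1,1)$ with $0\le\eta\le1$. Define a $2\pi$-periodic function $g$ by
\[
g(\theta(k))=e^{-i\phi(k)}\eta\big((k-1)/\kappa\big),
\]
and by $g=0$ elsewhere in the period. Let $g_N$ be its convolution with a Jackson kernel of degree at most $N/2$. This kernel is nonnegative, has integral $1$, and has first absolute moment $O(1/N)$. Hence $|g_N|\le1$ and
\[
\|g_N-g\|_{L^1}\le CN^{-1}\|g'\|_{L^1}\le CN^{-1}(1+X\kappa^2)=o(\kappa).
\]
So $p_1(\zeta)=\zeta^{N/2}g_N(\theta)$ is a polynomial of degree at most $N$, with $|p_1|\le1$ on the unit circle, and
\begin{equation}\label{focus}
\Big|\int e^{ikX-itk^2}\chi(k^2)\,p_1(\zeta)\,dk\Big|=\Big|\int\eta\big((k-1)/\kappa\big)\,dk+o(\kappa)\Big|\ge c\kappa .
\end{equation}
By the Fej\'er--Riesz theorem there is a polynomial $p_2$ of degree at most $N$ with $|p_1|^2+|p_2|^2=1$ on the circle. The formula
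\[
\mathcal W(\zeta)=\begin{pmatrix}p_1&-\zeta^N\bar p_2\\p_2&\zeta^N\bar p_1\end{pmatrix},\qquad|\zeta|=1,
\]
defines a matrix polynomial that is unitary on the circle and has determinant $\zeta^N$.

Choose an orthogonal projection $P$ of rank one with $P\mathcal W(0)=0$. Then $(I_2-P+\zeta^{-1}P)\mathcal W$ is a matrix polynomial, unitary on the circle, with determinant $\zeta^{N-1}$. After $N$ such steps the determinant is constant. The remaining factor is then constant too, since its inverse is a polynomial both in $\zeta$ and in $\zeta^{-1}$. Thus $\mathcal W=W(\zeta)\mathcal W_0$, where $\mathcal W_0$ is a constant unitary matrix and $W$ is a product of $N$ factors $I_2-P+\zeta P$.

We place these projections in the cells of the block. Then $p_1$ is a matrix element of $W$ between two fixed unit vectors. By \eqref{focus} and Step 3, the kernel, which is continuous in $(x,y)$, has norm at least
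\[
cD^{-3/2}-CD^{-2}\ge c(\log t)^{-3}.
\]
This holds for every large $j$, and $t\to\infty$ as $j\to\infty$.
\end{proof}

\end{document}
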